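\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\dint}{\mathrm{d}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\DeclareMathOperator{\conv}{conv}

\title{\bf An elementary proof of the Poisson limit theorem\\ for intersection points of Poisson hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent From a stationary and isotropic Poisson hyperplane process in $\RR^d$ with intensity $t$, keep the hyperplanes that meet the centred ball of radius $t^{-d/(d+1)}$. Baci, Bonnet and Th\"ale proved that, as $t\to\infty$, their intersection points converge in distribution to a Poisson process with intensity $C_d\|x\|^{-(d+1)}$. A short proof of this theorem is given. It rests on the observation that $d$ of the hyperplanes can meet far from the ball only if their normals have a small determinant. Neither Blaschke--Petkantschin formulas nor a general Poisson approximation theorem are used. The argument also yields the known rate in Kantorovich--Rubinstein distance, without its logarithmic factor, and the convergence of the convex hull in total variation.
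\end{abstract}

\section{Introduction}

Poisson hyperplane processes are among the oldest models of stochastic geometry, and the monographs \cite{HS,SW} give a detailed account of their theory. The question considered here comes from computational geometry. For natural models of random lines in the plane, the convex hull of all crossing points has on average a bounded number of vertices, however many lines are drawn \cite{DT,GLS}.

Baci, Bonnet and Th\"ale \cite{BBT} explained this phenomenon by a limit theorem which holds in every dimension $d\geq2$. Take a stationary and isotropic Poisson hyperplane process of intensity $t$ in $\RR^d$ and discard the hyperplanes that miss the centred ball of radius $R$. Almost surely, any $d$ of those that remain have exactly one point in common. These points form the intersection point process $\Xi_{t,R}$. Let $\zeta$ be the Poisson process on $\RR^d\setminus\{0\}$ with intensity $C_d\|x\|^{-(d+1)}$, where $C_d$ is the constant of \cite{BBT}, recalled in \eqref{eq:Cd}. Our purpose is to give a simple proof of their result.

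\begin{maintheorem}[Theorem \ref{thm:main}]
Let $d\geq2$ and $R=t^{-\frac{d}{d+1}}$. As $t\to\infty$, the process $\Xi_{t,R}$ converges in distribution to $\zeta$ with respect to the vague topology on the counting measures on $\RR^d\setminus\{0\}$.
\end{maintheorem}

The proof is quantitative. Outside a centred ball of radius $r\in[R,1]$, the Kantorovich--Rubinstein distance between the two processes is at most $Ct^{-1/(d+1)}r^{-2}$. This slightly improves the bound $Ct^{-1/(d+1)}\ln(t)\,r^{-3}$ of \cite[Theorem 5.1]{BBT}. (Statement numbers refer to the arXiv version of that paper.)

To our knowledge, the proof in \cite{BBT} is the only one so far. It starts from a general theorem of Decreusefond, Schulte and Th\"ale \cite{DST}, obtained by the Malliavin--Stein method. That theorem asks for the asymptotics of the intensity measure, and for a bound on integrals that count pairs of intersection points with hyperplanes in common. The second task is the hard one. It is solved in \cite{BBT} by two applications of the affine Blaschke--Petkantschin formula, an expansion of integrals over the hyperplanes through a flat of any dimension, and a version of Huygens' principle for flats.

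We keep this plan, which for Poisson limits of $U$-statistics goes back to Silverman and Brown \cite{SB}, but carry it out by elementary means. The main change is that, when bounding the pair integrals, we forget where the hyperplanes lie and retain only their unit normals. If $d$ hyperplanes at distance at most $R$ from the origin meet at distance more than $r$, then the determinant of their normals is at most $d!\,R/r$ in absolute value. The Gram--Schmidt procedure writes this determinant as a product of independent factors, and shared hyperplanes simply become shared factors. The pair integrals are then bounded in a few lines, and no flats of intermediate dimension appear. For the intensity measure a linear substitution suffices, and the theorem of \cite{DST} is replaced by the computation of one derivative.

The individual devices are not new. The factorisation of the determinant is classical, see Miles \cite{Miles}. Lemma \ref{lem:thinning} is a variant of \cite[Theorem 3.1]{DST}, and the interpolation in its proof is, up to a time change, the immigration--death dynamics used in \cite{Barbour,BB,DST}. The slicing of the sphere in Lemma \ref{lem:density} is the one special case of the computation in \cite[Lemma 3.2]{BBT} that is still needed. All of these are proved below. From the literature, the Main Theorem uses only the Mecke formula and the standard criterion for convergence of point processes.

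Section \ref{sec:notation} fixes the notation. Section \ref{sec:lemmas} contains the determinant estimate and the Poisson approximation lemma, and Section \ref{sec:intensity} treats the intensity measure. In Section \ref{sec:convergence} we combine them to prove the limit theorem, and then pass to the convex hull.

\section{Notation and background}\label{sec:notation}

\subsection{General notation}

Fix $d\geq2$. We write $B_r^d$ for the closed ball of radius $r$ around the origin of $\RR^d$, and $Y_r:=\RR^d\setminus B_r^d$. The surface measure on the unit sphere $S^{k-1}\subset\RR^k$ is $\sigma_{k-1}$ and its total mass is $\omega_k$. In particular, $\sigma_0$ is the counting measure on $\{-1,1\}$. The number of points of a finite counting measure $\nu$ is $|\nu|$, and points are always counted with multiplicity. The letter $C$ stands for finite constants which depend only on $d$ and may differ from line to line. Throughout,
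\begin{equation}\label{eq:scaling}
R:=t^{-\frac{d}{d+1}}\quad\text{and}\quad n:=tR=t^{\frac1{d+1}},\qquad\text{so that}\qquad R=n^{-d}\quad\text{and}\quad t^dR^{d+1}=1.
\end{equation}

\subsection{Poisson hyperplanes and their intersection points}

For $u\in S^{d-1}$ and $p\in\RR$ put $H(u,p):=\{x\in\RR^d\mid\langle u,x\rangle=p\}$. With the normalisation of \cite{BBT,SW}, the hyperplanes of a stationary and isotropic Poisson process of intensity $t$ that meet $B_R^d$ form a Poisson process $\eta$ with intensity measure
\[
\Lambda(\,\cdot\,)=\frac{t}{\omega_d}\int_{S^{d-1}}\int_{-R}^R\ind{H(u,p)\in\,\cdot\,}\,\dint p\,\sigma_{d-1}(\dint u).
\]
Thus $\Lambda$ has total mass $2n$, and under $\Lambda/(2n)$ the normal $u$ is uniformly distributed.

For $\bH=(H_1,\ldots,H_d)$, let $x(\bH)$ be the common point of $H_1,\ldots,H_d$. On the $\Lambda^{\otimes d}$-null set where the normals are linearly dependent we put $x(\bH):=0$. Writing $\eta^m_{\neq}$ for the $m$-tuples of distinct elements of $\eta$, we define
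\[
\Xi_{t,R}:=\frac1{d!}\sum_{\bH\in\eta^d_{\neq}}\delta_{x(\bH)}.
\]
The Mecke formula \cite[Theorem 4.4]{LP} states that
\begin{equation}\label{eq:Mecke}
\EE\sum_{(H_1,\ldots,H_m)\in\eta^m_{\neq}}G(H_1,\ldots,H_m,\eta)
=\int\EE\, G\Bigl(H_1,\ldots,H_m,\eta+\sum_{i=1}^m\delta_{H_i}\Bigr)\,\dint\Lambda^{\otimes m}
\end{equation}
for bounded measurable $G$. It holds equally for every Poisson process with finite intensity measure. In particular, $\Xi_{t,R}$ has the intensity measure
\begin{equation}\label{eq:L}
L(\,\cdot\,)=\frac1{d!}\int\ind{x(\bH)\in\,\cdot\,}\,\Lambda^{\otimes d}(\dint\bH).
\end{equation}
The limit $\zeta$ is the Poisson process with intensity measure $M(\dint x)=C_d\|x\|^{-(d+1)}\,\dint x$, where
\begin{equation}\label{eq:Cd}
C_d:=\frac1{d!\,\omega_d^d}\int_{[-1,1]^d}\int_{(S^{d-2})^d}\bigl|\det\bigl((v_1,z_1),\ldots,(v_d,z_d)\bigr)\bigr|\,\sigma_{d-2}^{\otimes d}(\dint v)\,\dint z\in(0,\infty).
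\end{equation}
For instance, $C_2=4/(3\pi^2)$. The restrictions of $\Xi_{t,R}$ and $\zeta$ to $Y_r$ are denoted by $\xi_r$ and $\zeta_r$. Both $\EE|\xi_r|$ and $\EE|\zeta_r|$ are finite.

\subsection{Test functions and the Kantorovich--Rubinstein distance}\label{sec:KR}

For a real function $F$ on the finite counting measures on $Y_r$, put $D_xF(\nu):=F(\nu+\delta_x)-F(\nu)$. We call $F$ a \emph{test function} if it is measurable and $|D_xF(\nu)|\leq1$ for all $x$ and $\nu$. Every measurable indicator function is an example. Adding the points of a counting measure $\chi$ one at a time, we see that a test function satisfies
\begin{equation}\label{eq:Lip}
|F(\nu+\chi)-F(\nu)|\leq|\chi|\qquad\text{and}\qquad|D_xF(\nu+\chi)-D_xF(\nu)|\leq2|\chi|.
\end{equation}

The Kantorovich--Rubinstein distance $d_{\rm KR}(\xi_r,\zeta_r)$ is the infimum of $\EE\,d_{\rm TV}(\xi_r,\zeta_r)$ over all couplings, where $d_{\rm TV}(\nu,\nu'):=\sup_A|\nu(A)-\nu'(A)|$. By Kantorovich duality \cite[Section 2.5]{DST}, it equals the supremum of $|\EE F(\xi_r)-\EE F(\zeta_r)|$ over all measurable $F$ that are $1$-Lipschitz for $d_{\rm TV}$. All such $F$ are test functions. Duality serves only to express our bound in terms of $d_{\rm KR}$.

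\section{Two preparatory lemmas}\label{sec:lemmas}

\subsection{The determinant of random unit vectors}

The first lemma bounds the probability that two determinants with $\ell$ common rows are both small.

\begin{lemma}\label{lem:det}
Let $u_1,\ldots,u_d$ be independent and uniformly distributed on $S^{d-1}$. For $\ell\in\{1,\ldots,d-1\}$ and $\varepsilon>0$ put
\[
q:=\PP\bigl(|\det(u_1,\ldots,u_d)|\leq\varepsilon\bigm|u_1,\ldots,u_\ell\bigr)\qquad\text{and}\qquad\alpha:=2-\frac{\ell-1}{d}.
\]
Then $\EE q^2\leq C\varepsilon^\alpha$.
\end{lemma}

\begin{proof}
Let $h_i$ be the distance from $u_i$ to the linear span of $u_1,\ldots,u_{i-1}$. Then
\[
h_1=1\qquad\text{and}\qquad|\det(u_1,\ldots,u_d)|=h_1\cdots h_d.
\]
Almost surely, $h_i$ is the length of the projection of $u_i$ onto a subspace of dimension $k=d-i+1$ determined by $u_1,\ldots,u_{i-1}$. By rotation invariance, the law of this length is the same for all such subspaces. Hence $h_i$ is independent of $(u_1,\ldots,u_{i-1})$ for every $i$.

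A uniform unit vector can be written as $W/\|W\|$ with $W$ uniform in $B_1^d$. Since $\|W\|\leq1$,
\[
\PP(h_i\leq s)\leq\PP(W_1^2+\cdots+W_k^2\leq s^2)\leq Cs^k,\qquad s>0.
\]
So $\PP(h_d\leq s)\leq Cs$, and $\EE h_i^{-\beta}<\infty$ whenever $i\leq d-1$ and $0<\beta<2$. Integrating first over $h_d$ and then over $h_{\ell+1},\ldots,h_{d-1}$, we find
\[
q\leq\frac{C\varepsilon}{h_1\cdots h_\ell}\prod_{i=\ell+1}^{d-1}\EE h_i^{-1}\leq\frac{C\varepsilon}{h_1\cdots h_\ell}.
\]
As $q\leq1$ and $0<\alpha\leq2$, it follows that
\[
\EE q^2\leq\EE q^\alpha\leq C\varepsilon^\alpha\prod_{i=2}^{\ell}\EE h_i^{-\alpha}.
\]
The product is empty if $\ell=1$. Otherwise $\alpha<2$, and the product is finite.
\end{proof}

\subsection{Poisson approximation by thinning}

For $\ell\in\{1,\ldots,d-1\}$, pairs of points in $Y_r$ with $\ell$ hyperplanes in common are measured by
\[
I_\ell:=\int\Bigl(\int\ind{x(H_1,\ldots,H_d)\in Y_r}\,\Lambda^{\otimes(d-\ell)}\bigl(\dint(H_{\ell+1},\ldots,H_d)\bigr)\Bigr)^2\Lambda^{\otimes\ell}\bigl(\dint(H_1,\ldots,H_\ell)\bigr).
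\]
We write $|L-M|(Y_r)$ for the total variation of the finite signed measure $L-M$ on $Y_r$.

\begin{lemma}\label{lem:thinning}
For every $r>0$ and every test function $F$,
\[
|\EE F(\xi_r)-\EE F(\zeta_r)|\leq|L-M|(Y_r)+\sum_{\ell=1}^{d-1}I_\ell.
\]
\end{lemma}

\begin{proof}
Take $\eta$ and $\zeta$ independent. Let $s\circ\nu$ denote the thinning of $\nu$ in which each point is kept with probability $s$, independently of everything else. For $s\in[0,1]$ put
\[
Z_s:=s\circ\xi_r+(1-s)\circ\zeta_r\qquad\text{and}\qquad\varphi(s):=\EE F(Z_s).
\]
We have to bound $|\varphi(1)-\varphi(0)|$.

Given $\xi_r$ and $\zeta_r$, the mean of $F(Z_s)$ is an affine function of the probability of keeping any one point $x$. Its slope is the mean of $D_xF$, evaluated at the other points that are kept. The chain rule therefore gives $\varphi'(s)=A-B$, where
\begin{align*}
A&:=\EE\sum_{x\in\xi_r}D_xF\bigl(s\circ(\xi_r-\delta_x)+(1-s)\circ\zeta_r\bigr),\\
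B&:=\EE\sum_{x\in\zeta_r}D_xF\bigl(s\circ\xi_r+(1-s)\circ(\zeta_r-\delta_x)\bigr).
\end{align*}
Differentiation under the expectation is allowed, because the conditional derivative is bounded by $|\xi_r|+|\zeta_r|$.

Put $g(x):=\EE D_xF(Z_s)\in[-1,1]$. The Mecke formula for $\zeta_r$ gives $B=\int_{Y_r}g\,\dint M$. To compute $A$, let $x(\bH)\in Y_r$. Adding the hyperplanes of $\bH$ to $\eta$ turns $\xi_r$ into $\xi_r+\delta_{x(\bH)}+\chi_\bH$. Here $\chi_\bH$ consists of the intersection points in $Y_r$ that use at least one hyperplane of $\bH$ and at least one of $\eta$. By \eqref{eq:Mecke},
\[
A=\frac1{d!}\int\ind{x(\bH)\in Y_r}\,\EE D_{x(\bH)}F(Z_s+s\circ\chi_\bH)\,\Lambda^{\otimes d}(\dint\bH).
\]
Without the term $s\circ\chi_\bH$, this would be $\int_{Y_r}g\,\dint L$, by \eqref{eq:L}. By \eqref{eq:Lip}, deleting that term changes the expectation by at most $2s\,\EE|\chi_\bH|$. Consequently
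\[
|\varphi'(s)|\leq|L-M|(Y_r)+2s\Delta,\qquad\text{where}\quad\Delta:=\frac1{d!}\int\ind{x(\bH)\in Y_r}\,\EE|\chi_\bH|\,\Lambda^{\otimes d}(\dint\bH).
\]
A point of $\chi_\bH$ arises from $\ell$ hyperplanes of $\bH$ and an unordered set of $d-\ell$ hyperplanes of $\eta$, for some $\ell\in\{1,\ldots,d-1\}$. Applying \eqref{eq:Mecke} to the latter, we obtain
\[
\Delta=\frac1{d!}\sum_{\ell=1}^{d-1}\binom d\ell\frac{I_\ell}{(d-\ell)!}\leq\sum_{\ell=1}^{d-1}I_\ell.
\]
Integration over $s\in[0,1]$ finishes the proof.
\end{proof}

\section{Asymptotics of the intensity measure}\label{sec:intensity}

Once the normals are fixed, the intersection point depends linearly on the signed distances of the hyperplanes from the origin. This gives the density of $L$ directly.

\begin{lemma}\label{lem:density}
The measure $L$ has a Lebesgue density $f$, and
\[
\bigl|f(x)-C_d\|x\|^{-(d+1)}\bigr|\leq CR^2\|x\|^{-(d+3)},\qquad x\neq0.
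\]
In particular, $|L-M|(Y_r)\leq CR^2r^{-3}$ for all $r>0$.
\end{lemma}

\begin{proof}
Let $U$ be the matrix whose rows $u_1,\ldots,u_d$ are independent and uniform on $S^{d-1}$. The hyperplanes $H(u_i,p_i)$ meet at $U^{-1}p$, where $p=(p_1,\ldots,p_d)$. So \eqref{eq:L} reads
\[
L(\,\cdot\,)=\frac{t^d}{d!}\,\EE\int_{[-R,R]^d}\ind{U^{-1}p\in\,\cdot\,}\,\dint p,
\]
and the substitution $p=Ux$ shows that $L$ has the density
\[
f(x)=\frac{t^d}{d!}\,\EE\bigl[\,|\det U|\,\ind{|\langle u_i,x\rangle|\leq R\text{ for all }i}\bigr].
\]
In particular $f\leq t^d=R^{-(d+1)}$. If $\|x\|\leq2R$, then both $f(x)$ and $C_d\|x\|^{-(d+1)}$ are at most $CR^2\|x\|^{-(d+3)}$, and the claim holds.

Now let $a:=R/\|x\|<1/2$. By rotation invariance we may assume that $x=(0,\ldots,0,\|x\|)$. Write $u_i=(\sqrt{1-y_i^2}\,v_i,y_i)$ with $v_i\in S^{d-2}$, so that
\[
\sigma_{d-1}(\dint u_i)=(1-y_i^2)^{\frac{d-3}2}\,\dint y_i\,\sigma_{d-2}(\dint v_i).
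\]
The indicator requires $|y_i|\leq a$, and we substitute $y_i=az_i$. The differentials contribute a factor $a^d$, and the last column of $U$ contributes one more factor $a$. Since $t^da^{d+1}=\|x\|^{-(d+1)}$ by \eqref{eq:scaling}, we arrive at $f(x)=\|x\|^{-(d+1)}\Phi(a^2)$ with
\[
\Phi(b):=\frac1{d!\,\omega_d^d}\int_{[-1,1]^d}\int_{(S^{d-2})^d}\Bigl|\det\Bigl(\bigl(\sqrt{1-bz_i^2}\,v_i,z_i\bigr)_{i=1}^d\Bigr)\prod_{i=1}^d(1-bz_i^2)^{\frac{d-3}2}\Bigr|\,\sigma_{d-2}^{\otimes d}(\dint v)\,\dint z.
\]
For $b\in[0,1/4]$, the expression between the absolute value signs has a derivative in $b$ that is bounded uniformly in $v$ and $z$. Hence $|\Phi(a^2)-\Phi(0)|\leq Ca^2$. As $\Phi(0)=C_d$, the first claim follows. The second is obtained by integrating over $Y_r$.
\end{proof}

\section{Convergence of the intersection process and of its convex hull}\label{sec:convergence}

\subsection{The rate in Kantorovich--Rubinstein distance}

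It remains to connect the integrals $I_\ell$ with Lemma \ref{lem:det}.

\begin{theorem}\label{thm:rate}
Let $R=t^{-\frac d{d+1}}\leq r\leq1$. Then every test function $F$ satisfies
\[
|\EE F(\xi_r)-\EE F(\zeta_r)|\leq Ct^{-\frac1{d+1}}r^{-2}.
\]
In particular, $d_{\rm KR}(\xi_r,\zeta_r)\leq Ct^{-\frac1{d+1}}r^{-2}$.
\end{theorem}

\begin{proof}
Suppose that the hyperplanes $H(u_i,p_i)$, $i=1,\ldots,d$, with $|p_i|\leq R$ meet at a point $x\in Y_r$. Write the matrix with rows $u_i$ in an orthonormal basis whose last vector is $x/\|x\|$. All its entries have absolute value at most $1$. Those in the last column equal $p_i/\|x\|$, so they have absolute value at most $R/r$. Therefore
\[
|\det(u_1,\ldots,u_d)|\leq\varepsilon:=d!\,R/r.
\]
With $q$ and $\alpha$ as in Lemma \ref{lem:det}, the inner integral in $I_\ell$ is thus at most $(2n)^{d-\ell}q$. Using that lemma, together with $R=n^{-d}$ and $d\alpha=2d-\ell+1$, we get
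\[
I_\ell\leq(2n)^{2d-\ell}\,\EE q^2\leq Cn^{2d-\ell}(R/r)^\alpha=Cn^{-1}r^{-\alpha}\leq Cn^{-1}r^{-2}.
\]
By Lemma \ref{lem:density}, and because $R\leq r$ and $n\geq1$,
\[
|L-M|(Y_r)\leq CR^2r^{-3}\leq CRr^{-2}\leq Cn^{-1}r^{-2}.
\]
Since $n=t^{1/(d+1)}$, Lemma \ref{lem:thinning} gives the first claim. The second follows by the duality recalled in Section \ref{sec:KR}.
\end{proof}

\subsection{Convergence in distribution}

Point processes on $\RR^d\setminus\{0\}$ converge in distribution for the vague topology if and only if, for every continuous $\psi\geq0$ with compact support in $\RR^d\setminus\{0\}$, their integrals of $\psi$ converge in distribution \cite[Theorem 16.16]{Kallenberg}.

\begin{theorem}\label{thm:main}
Let $R=t^{-\frac d{d+1}}$, and let $\zeta$ be the Poisson process on $\RR^d\setminus\{0\}$ with intensity $C_d\|x\|^{-(d+1)}$. Then $\Xi_{t,R}\xrightarrow{d}\zeta$ as $t\to\infty$.
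\end{theorem}

\begin{proof}
Given $\psi$ as above, fix $r\in(0,1]$ such that $\psi$ vanishes on $B_r^d$. For $y\in\RR$, apply Theorem \ref{thm:rate} to $F(\nu)=\ind{\int\psi\,\dint\nu\leq y}$. It shows that $\PP(\int\psi\,\dint\Xi_{t,R}\leq y)\to\PP(\int\psi\,\dint\zeta\leq y)$.
\end{proof}

\subsection{The convex hull}

The Main Theorem is now proved. We add a direct derivation of its consequence for convex hulls \cite[Theorem 5.6]{BBT}, in the stronger form of a total variation bound. Below, $\cA$ ranges over the Borel sets of the space of compact convex subsets of $\RR^d$. This space carries the Hausdorff metric, with the empty set as an isolated point.

\begin{corollary}\label{cor:hull}
The set $\conv\zeta$ is almost surely a polytope. For $t\geq2$ and $R=t^{-\frac d{d+1}}$,
\[
\sup_{\cA}\bigl|\PP(\conv\Xi_{t,R}\in\cA)-\PP(\conv\zeta\in\cA)\bigr|\leq Ct^{-\frac1{d+1}}(\ln t)^2.
\]
\end{corollary}

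\begin{proof}
For $\theta\in\{-1,1\}^d$ let $Q_\theta:=\{x\mid\theta_ix_i>r\text{ for all }i\}\subset Y_r$. Call a configuration \emph{good} if it has a point in every $Q_\theta$. For each unit vector $w$, one of these $2^d$ points satisfies $\langle x,w\rangle\geq r\sum_i|w_i|\geq r$, so their convex hull contains $B_r^d$. A good configuration therefore has the same convex hull as its restriction to $Y_r$.

By symmetry and scaling, $M(Q_\theta)=c/r$ with a constant $c>0$ depending only on $d$. Hence $\zeta$ is good with probability at least $1-2^de^{-c/r}$. Letting $r\to0$ proves the first claim.

For $R\leq r\leq1$, Theorem \ref{thm:rate} with $F(\nu)=\ind{\nu\text{ is good and }\conv\nu\in\cA}$ gives
\[
\PP(\conv\Xi_{t,R}\in\cA)\geq\EE F(\xi_r)\geq\PP(\conv\zeta\in\cA)-2^de^{-c/r}-Ct^{-\frac1{d+1}}r^{-2}.
\]
The same holds for the complement of $\cA$. For large $t$ we may take $r=c/\ln t$, which proves the bound. The remaining values of $t\geq2$ are covered by enlarging $C$.
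\end{proof}

\begin{remark}
In particular, the face numbers of $\conv\Xi_{t,R}$ converge jointly in distribution to those of $\conv\zeta$. For $d=2$, the polygon $\conv\zeta$ has on average $\pi^2/2$ vertices \cite{KMTT}. By Fatou's lemma, the lower limit of the mean vertex number of $\conv\Xi_{t,R}$ is then at least $\pi^2/2>4$. This is the inequality by which Baci, Bonnet and Th\"ale refuted the conjecture of Devroye and Toussaint \cite{DT} that the limit equals $4$.
\end{remark}

\end{document}
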